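\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{d_{\Omega}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Self-improvement of quasiadditivity for variational capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
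We prove that the best constant in the quasiadditivity inequality for
$p$-capacity and $N$ Whitney balls is either bounded in $N$ or grows at least
like $(\log N)^p$, and that this rate is sharp. Quasiadditivity is also
equivalent to an inequality for two separated sets with any constant below two,
and to almost additivity with an exponentially small error. These results hold
for $1\le p<\infty$ in doubling metric spaces, without a Poincar\'e inequality or
a doubling measure. Under the latter two assumptions we show that
quasiadditivity of a nonvanishing capacity is by itself equivalent to Hardy's
inequality, and we find the optimal order of the resulting Hardy constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be an open set in $\R^n$ or in a metric measure space $X$. The
variational capacity $\cp_p(E,\Om)$ is the least $p$-energy of a function which
equals one on $E$ and zero outside $\Om$. The capacity of a union can be far
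smaller than the sum of the capacities of the pieces, because a function which is
large on one piece may stay large on the others at little cost. When this does
not happen for the pieces cut out by a Whitney cover $\{B_i\}$ of $\Om$, that is, when
\begin{equation}\label{eq:qa}
 \sum_i\cp_p(E\cap B_i,\Om)\le A\cp_p(E,\Om)
\end{equation}
with $A$ independent of $E$, the capacity is called \emph{quasiadditive}.

Such estimates go back to Landkof \cite{La} and Adams \cite{Ad} for annuli, and to
Aikawa \cite{A1,A2} for Whitney decompositions. Lehrb\"ack and Shanmugalingam
\cite{LS} studied \eqref{eq:qa} for $1<p<\infty$ in complete spaces with a doubling
measure and a Poincar\'e inequality. By their main theorem, Maz'ya's condition
$\int_E\dist(x,X\setminus\Om)^{-p}\,d\mu\le C\cp_p(E,\Om)$, or equivalently the
$p$-Hardy inequality, holds if and only if two requirements are met:
\eqref{eq:qa} holds for unions of Whitney balls, and
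\begin{equation}\label{eq:ball}
 \cp_p(B_i,\Om)\ge\theta\rad(B_i)^{-p}\mu(B_i)
\end{equation}
for some $\theta>0$ and all $i$. This theorem was extended to fractional
capacities by Dyda and V\"ah\"akangas \cite{DV} and by Luiro and V\"ah\"akangas
\cite{LV}, and to weighted capacities and Hardy--Sobolev inequalities by
Ihnatsyeva, Lehrb\"ack and V\"ah\"akangas \cite{ILV}; see also
\cite[Theorem~10.52]{KLV}, and \cite{Le} for sufficient geometric conditions. These
characterizations keep both requirements, in one form or another. The bound
\eqref{eq:ball} is known to be automatic in special situations, such as
unweighted $\R^n$ with $p<n$, but it cannot simply be deleted: a capacity which
vanishes identically is quasiadditive.

The purpose of this paper is to show that both requirements can be weakened,
and to determine by how much. First, vanishing is the only obstruction to
deleting \eqref{eq:ball}. In the setting of \cite{LS}, the capacity is
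quasiadditive if and only if it vanishes or $\Om$ admits the $p$-Hardy inequality
(Corollary~\ref{coro:LS}). Second, the constant in \eqref{eq:qa} may be allowed to
grow. Our main result, Theorem~\ref{thm:main}, shows that if the Whitney balls have
positive capacity, then Hardy's inequality already follows from
\begin{equation}\label{eq:sublog}
 \sum_{i\in I}\cp_p(B_i,\Om)\le o\big((\log N)^p\big)\,
 \cp_p\Big(\bigcup_{i\in I}B_i,\Om\Big),\qquad \#I\le N,
\end{equation}
along some sequence $N\to\infty$. This is false for every $p$ if $o$ is replaced by
$O$. Third, it is just as good to know that
\begin{equation}\label{eq:two}
 \cp_p(E,\Om)+\cp_p(F,\Om)\le(2-\delta)\cp_p(E\cup F,\Om)
\end{equation}
for some $\delta>0$ whenever $E$ and $F$ are a fixed number of Whitney balls apart.
Notice that \eqref{eq:two} is always true with $\delta=0$. The theorem covers
$1\le p<\infty$, noncomplete spaces, and all power weights of the distance to the
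complement. It bounds the Hardy constant by $e^{CA}$, with $A$ as in
\eqref{eq:qa}, and for $p>1$ this exponential dependence is optimal.

Much of this is independent of Hardy's inequality. In
Theorem~\ref{thm:general} we assume only that the metric is doubling, and prove that
\eqref{eq:qa}, \eqref{eq:two}, and the version of \eqref{eq:sublog} for general sets are
equivalent. Each of them implies that, on any finite family of sets which are $R$
Whitney balls apart, the capacity is additive up to a factor $1+e^{-\eps R}$, once $R$ is
large. In this generality quasiadditivity does not imply Hardy's inequality, and
multiplication by Lipschitz cutoff functions is too expensive. We cut functions by
subtracting obstacles instead.

The proofs use some known ideas: the truncation argument of Maz'ya \cite{Ma},
hole filling, and the sorting of Whitney balls by mean values from \cite{LS}.
Localization by slowly varying partitions of unity is familiar from spectral
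theory. Nowak \cite{No} used a similar localization to bound the isoperimetric
profiles of amenable groups of finite Assouad--Nagata dimension; see also
\cite{EM}.

Section~\ref{sect:prelim} contains definitions and three lemmas. The results which
need no Poincar\'e inequality are proved in Section~\ref{sect:char}, and the main
theorem in Section~\ref{sect:hardy}. The examples showing sharpness are in
Section~\ref{sect:sharp}.

The letter $C$ stands for positive constants depending only on $p$ and on the
constants in the standing assumptions, and $C_p$ for constants depending only on
$p$. We write $a\approx b$ if $a/C\le b\le Ca$.

\section{Preliminaries}\label{sect:prelim}

\subsection{Energy and capacity}

Throughout, $1\le p<\infty$ and $(X,d)$ is a doubling metric space: there is $Q>0$
such that, for $0<r\le R$, each ball of radius $R$ is covered by at most $C(R/r)^Q$
balls of radius $r$. Balls are open. Of the Borel measure $\mu$ we ask, until
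Section~\ref{sect:hardy}, only that $0<\mu(B)<\infty$ for all balls. We fix an open set
$\emptyset\ne\Om\subsetneq X$ and put $\dom(x)=\dist(x,X\setminus\Om)$. The notation
$E\Subset\Om$ means that $E$ is bounded and $\inf_E\dom>0$. We also fix a positive Borel
function $w$ on $\Om$, bounded on each $E\Subset\Om$, and set $d\nu=w\,d\mu$.

A Borel function $g\ge0$ is an upper gradient of $u$ if
$|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints
$x,y$. The Newtonian space $N^{1,p}(X)$ consists of the everywhere defined functions in
$L^p(X)$ having an upper gradient in $L^p(X)$, and $g_u$ denotes the minimal $p$-weak
upper gradient. We use the calculus of \cite[Chapter~2]{BB}: the product rule, the
inequality $g_{u\pm v}\le g_u+g_v$, and the locality property that $g_u=g_v$ a.e.\ on any
set where $u-v$ is constant.

Let $\F$ be the set of bounded nonnegative functions in $N^{1,p}(X)$ which vanish
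outside some $E\Subset\Om$. For $u\in\F$ and $E\Subset\Om$ put
\[
 \E(u)=\int_\Om g_u^p\,d\nu,\qquad \|u\|=\E(u)^{1/p},\qquad
 \cp(E)=\inf\{\E(u):u\in\F,\ u\ge1\text{ on }E\}.
\]
By truncation it suffices to use functions with $u\le1$; these are called \emph{test
functions} for $E$. For $w=\dom^\beta$ this is the capacity of \cite{ILV}. Its relation to
that of \cite{LS} is explained in Section~\ref{sect:conseq}. By locality,
$\E(\max\{u,v\})+\E(\min\{u,v\})=\E(u)+\E(v)$, so $\cp$ is finitely subadditive. We also have
\begin{equation}\label{eq:strong}
 \cp(\{u>t\})\le t^{-p}\E(u),\qquad
 \sum_{k\in\Z}2^{kp}\cp(\{u>2^k\})\le2^p\E(u).
\end{equation}
The second estimate, due to Maz'ya, follows by using the test functions
$\min\{1,(2^{1-k}u-1)_+\}$, whose gradients live on the disjoint sets
$\{2^{k-1}<u\le2^k\}$.

\subsection{Whitney covers}

Fix $0<c<1$ and a \emph{Whitney cover} of $\Om$, that is, a countable cover with bounded
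overlap by balls $B_i=B(x_i,r_i)$, $i\in\I$, where $x_i\in\Om$ and $r_i=c\,\dom(x_i)$. Then
\begin{equation}\label{eq:count}
 \#\{i:x_i\in B(x,R),\ \dom(x_i)\ge r\}\le C(R/r)^Q,\qquad 0<r\le R.
\end{equation}
Indeed, if several of these centers lie in a ball of radius $cr/2$, then their
Whitney balls have a common point. For fixed $t<1$ we have $\dom\approx r_i$ on
$B(x_i,t\,\dom(x_i))$, so by \eqref{eq:count} these balls also have bounded overlap.
For the same reason each $B_i$ meets at most $\Delta\le C$ Whitney balls, itself included,
and the set $I(E)=\{i:B_i\cap E\ne\emptyset\}$ is finite if $E\Subset\Om$.

We make $\I$ a graph by calling $i$ and $j$ \emph{neighbors} if $B_i\cap B_j\neq\emptyset$.
The graph distance, possibly infinite, is denoted by $\rho$. At most $\Delta^k$ indices
lie within distance $k$ of a given one. For a finite set $I\subset\I$ and $k\ge0$, let
\[
 J_k(I)=\{j:\rho(j,I)=k\},\qquad S_k(I)=\bigcup_{j\in J_k(I)}B_j,\qquad
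 U_k(I)=S_0(I)\cup\dots\cup S_k(I).
\]
A Whitney ball containing a point of $\partial U_{k-1}(I)$ meets the open set $U_{k-1}(I)$
but is not contained in it. Hence
\begin{equation}\label{eq:boundary}
 \partial U_{k-1}(I)\subset S_k(I),\qquad k\ge1.
\end{equation}

\begin{lemma}\label{lemma:cut}
If $O\subset X$ is open and $h\in\F$ vanishes on $\partial O$, then $h\chi_O$ and
$h\chi_{X\setminus O}$ belong to $\F$, and $\E(h\chi_O)=\int_{O\cap\Om}g_h^p\,d\nu$. This
applies to $O=U_{k-1}(I)$ whenever $h=0$ on $S_k(I)$.
\end{lemma}

\begin{proof}
A curve with exactly one endpoint in $O$ meets $\partial O$, where $h=0$. Thus every upper
gradient of $h$ is an upper gradient of $h\chi_O$. The rest follows from locality and
\eqref{eq:boundary}.
\end{proof}

The logarithm in our results comes from the next lemma.

\begin{lemma}\label{lemma:slow}
For each $N\ge C$ there is a countable family $\Psi$ of functions $\psi\colon\I\to[0,1]$,
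each nonzero at no more than $N$ indices, such that for all $i,j\in\I$
\[
 \max_{\psi\in\Psi}\psi(i)=1,\qquad \sum_{\psi\in\Psi}\psi(i)\le C,\qquad
 \sum_{\psi\in\Psi}|\psi(i)-\psi(j)|\le\frac{C\rho(i,j)}{\log N}.
\]
\end{lemma}

\begin{proof}
Put $T=N^{1/(6Q)}$ and $\tau(t)=\min\{1,(2-|t|)_+\}$. For $l\in\Z$ let $Z_l$ be a maximal
$T^{l+3}$-separated subset of $X$. The family consists of the functions
\[
 \psi_{l,z}(i)=\tau\big(\log_T\dom(x_i)-l\big)\,\tau\big(T^{-l-3}d(x_i,z)\big),
 \qquad l\in\Z,\ z\in Z_l.
\]
At a given $i$, one of them equals one and at most $C$ of them are nonzero. If
$\psi_{l,z}(i)\ne0$, then $T^{l-2}<\dom(x_i)<T^{l+2}$ and $d(x_i,z)<2T^{l+3}$. By
\eqref{eq:count} this happens for at most $CT^{5Q}\le N$ indices. If $j$ is a neighbor of
such an $i$, then $\dom(x_j)\approx\dom(x_i)$ and $d(x_i,x_j)\le CT^{l+2}$, so
\[
 |\psi_{l,z}(i)-\psi_{l,z}(j)|\le C/\log T+C/T\le C/\log N .
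\]
This gives the last estimate for neighbors, and hence for all $i$ and $j$.
\end{proof}

\subsection{Quasiadditivity constants and obstacles}

For $N=1,2,\dots,\infty$, let $A(N)\in[1,N]$ be the least number such that
\[
 \sum_{i\in I}\cp(E\cap B_i)\le A(N)\cp(E)
\]
for all $E\Subset\Om$ and all finite $I\subset\I$ with $\#I\le N$. Define $A_0(N)\le A(N)$ in
the same way, using only $E=\bigcup_{i\in I}B_i$. The capacity is \emph{quasiadditive} if
$A(\infty)<\infty$.

Let $R\ge1$ be an integer. Two sets $E,F\Subset\Om$ are \emph{$R$-separated} if
$\rho(i,j)\ge R$ for all $i\in I(E)$ and $j\in I(F)$. Let $D(R)\in[1,\infty]$ be the least
number such that
\[
 \cp(E_1)+\dots+\cp(E_n)\le D(R)\cp(E_1\cup\dots\cup E_n)
\]
for all finite families of pairwise $R$-separated sets. Let $D_2(R)\in[1,2]$ be the
corresponding number for $n=2$.

For $u\in\F$ and $S\subset\Om$ we set
\[
 \Phi_u(S)=\inf\{\E(v):v\in\F,\ v\ge u\text{ on }S\}\le\E(u).
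\]
This quantity is increasing and finitely subadditive in $S$. Quasiadditivity passes from
sets to obstacles as follows.

\begin{lemma}\label{lemma:obstacle}
If $u\in\F$ and $\#I\le N\le\infty$, then $\sum_{i\in I}\Phi_u(B_i)\le4^pA(N)\E(u)$.
\end{lemma}

\begin{proof}
Let $E_k=\{u>2^k\}$; these sets are empty for $k>k_1$, say. If $v_k$ is a test function
for $E_k\cap B_i$, then the maximum of $\min\{u,2^{k_0}\}$ and the functions
$2^{k+1}v_k$, $k_0\le k\le k_1$, is at least $u$ on $B_i$. As $g_u=0$ a.e.\ on $\{u=0\}$, the
energy of $\min\{u,2^{k_0}\}$ tends to zero when $k_0\to-\infty$. Therefore
\[
 \Phi_u(B_i)\le\sum_{k\in\Z}2^{(k+1)p}\cp(E_k\cap B_i).
\]
Now sum over $i\in I$ and use \eqref{eq:strong}.
\end{proof}

\section{Weak and strong forms of quasiadditivity}\label{sect:char}

\subsection{Separated sets}

To bound $D(R)$, it is enough to localize test functions up to an exceptional set of
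smaller capacity.

\begin{lemma}\label{lemma:split}
Let $k\ge0$, $K\ge1$ and $0\le\kappa<1$. Suppose that for each $F\Subset\Om$ with $\cp(F)>0$
there are $F'\subset F$ and $h\in\F$ such that $h\ge1$ on $F\setminus F'$, $h=0$ outside
$U_k(I(F))$, and
\[
 \cp(F')\le\kappa\cp(F),\qquad\E(h)\le K\cp(F).
\]
Then $D(2k+2)\le K/(1-\kappa)$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_n$ be pairwise $(2k+2)$-separated, and let $\Lambda\in[0,n]$ be the least
number such that $\sum_l\cp(F\cap E_l)\le\Lambda\cp(F)$ for all $F\subset\bigcup_lE_l$. Take such
an $F$ with $\cp(F)>0$, and the corresponding $F'$ and $h$. The open sets
$O_l=U_k(I(F\cap E_l))$ are disjoint, and $h$ vanishes outside their union, in particular on
each $\partial O_l$. By Lemma~\ref{lemma:cut},
\[
 \sum_l\cp(F\cap E_l)\le\sum_l\E(h\chi_{O_l})+\sum_l\cp(F'\cap E_l)
 \le(K+\kappa\Lambda)\cp(F).
\]
Thus $\Lambda\le K+\kappa\Lambda$, and the claim follows.
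\end{proof}

\begin{proposition}\label{prop:two}
If $D_2(R)<2$ for some $R$, then the capacity is quasiadditive.
\end{proposition}

\begin{proof}
Choose $t<1$ so close to one that $b=D_2(R)t^{-2p}-1$ satisfies $t^{-p}b<1$. Let
$F\Subset\Om$ and $a=\cp(F)>0$. Take a test function $u$ for $F$ with $\E(u)<t^{-p}a$, and let
$G=\{u>t\}\setminus U_R(I(F))$. The sets $F$ and $G$ are $R$-separated, and
$\cp(F\cup G)<t^{-2p}a$ by \eqref{eq:strong}. Hence $\cp(G)<ba$. Take a test function $v$ for
$G$ with $\E(v)<ba$, and put
\[
 F'=F\cap\{v>t\},\qquad h=\frac{\min\{(u-t)_+,\,1-v\}}{1-t}.
\]
Then $h\in\F$ and $h\ge1$ on $F\setminus F'$. Outside $U_R(I(F))$ we have $u\le t$ or $v=1$, and
so $h=0$. Moreover, $\cp(F')\le t^{-p}ba$ and $\E(h)\le(1-t)^{-p}(t^{-p}+b)a$.
Lemma~\ref{lemma:split} shows that $D(2R+2)<\infty$.

A greedy coloring divides $\I$ into at most $\Delta^{2R+3}$ classes, in each of which distinct
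indices are at distance at least $2R+4$. For $E\Subset\Om$, the sets $E\cap B_i$ belonging to
one class are pairwise $(2R+2)$-separated. Thus $A(\infty)\le\Delta^{2R+3}D(2R+2)$.
\end{proof}

The converse holds in a much stronger form.

\begin{proposition}\label{prop:almost}
If $A=A(\infty)<\infty$, then $D(R)\le1+\exp(-R/(C_pA))$ for all $R\ge C_pA$.
\end{proposition}

\begin{proof}
Let $n=\lceil2\cdot4^pA\rceil$, and let the integer $j$ be so large that
$t=(5\cdot2^{-j})^{1/(p+1)}\le1/2$. Let $F\Subset\Om$, $a=\cp(F)>0$ and $\eta=2^{-j}a$. Choose a
test function $u$ for $F$ with $\E(u)\le a+\eta$. We form the sets $J_k,S_k,U_k$ with respect
to $I(F)$, and show that the nonincreasing sequence $T(k)=\Phi_u(\Om\setminus U_k)$ decays
geometrically, up to an error of size $\eta$.

Let $l\ge1$, and let $v\in\F$ satisfy $v\ge u$ on $S_l$. By Lemma~\ref{lemma:cut} the function
$f=(u-v)_+\chi_{X\setminus U_{l-1}}$ is in $\F$. The functions $u-f$ and $v+f$ are obtained by
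interchanging $u$ and $v$ on $\{f>0\}$, so by locality
$\E(u-f)+\E(v+f)=\E(u)+\E(v)$. Since $u-f$ is a test function for $F$, it follows that
$\E(v+f)\le\E(v)+\eta$. As $v+f\ge u$ outside $U_{l-1}$, we obtain
\begin{equation}\label{eq:comparison}
 T(l-1)\le\Phi_u(S_l)+\eta\le\sum_{i\in J_l}\Phi_u(B_i)+\eta .
\end{equation}

Next let $v\in\F$ satisfy $v\ge u$ outside $U_k$. If $i\in J_l$ and $l\ge k+2$, then $B_i$ does
not meet $U_k$, and so $\Phi_u(B_i)\le\Phi_v(B_i)$. Sum \eqref{eq:comparison} over
$k+2\le l\le k+n+1$, apply Lemma~\ref{lemma:obstacle} to $v$, and take the infimum over $v$.
This gives
\[
 nT(k+n)\le4^pA\,T(k)+n\eta ,
\]
and thus $T(k+n)\le T(k)/2+\eta$. Since $T(0)\le2a$, we conclude that $T(jn)\le4\cdot2^{-j}a$.

Consequently there is $v\in\F$ with $v\ge u$ outside $U_{jn}$ and $\E(v)\le t^{p+1}a$. Put
$F'=F\cap\{v>t\}$ and $h=(u-v)_+/(1-t)$. Then $\cp(F')\le ta$, $h\ge1$ on $F\setminus F'$, $h=0$
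outside $U_{jn}$, and $(1-t)\|h\|\le\|u\|+\|v\|\le(1+2t)a^{1/p}$. By Lemma~\ref{lemma:split},
\[
 D(2jn+2)\le\frac{(1+2t)^p}{(1-t)^{p+1}}\le1+C_p2^{-j/(p+1)}.
\]
The claim follows, because $D$ is nonincreasing and $n\le C_pA$.
\end{proof}

\subsection{The growth of $A(N)$}

We first localize an obstacle on a single Whitney ball. For this it suffices to have a
definite gain over the trivial bound $A(M)\le M$ for one value of $M$.

\begin{lemma}\label{lemma:one}
Assume that $A(M)<8^{-p}M$ for some finite $M$. Let $i\in\I$, let $b,\eta>0$, and let $f\in\F$
satisfy $\|f\|\le b$. Then there are $v,z\in\F$ such that
\[
 f\le v+z\text{ on }B_i,\qquad v=0\text{ outside }U_{M-1}(\{i\}),\qquad
 \|v\|\le3\Delta^{M^2}b,\qquad\|z\|\le\eta .
\]
\end{lemma}

\begin{proof}
We form $J_l,S_l,U_l$ with respect to $\{i\}$. If $J_l=\emptyset$ for some $1\le l\le M$, take
$v=f\chi_{U_{l-1}}$ and $z=0$. Otherwise, call a set $J$ a \emph{transversal} if it consists of
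one index from each of $J_1,\dots,J_M$. There are at most $\Delta^{M^2}$ transversals.

Fix a transversal $J$. By Lemma~\ref{lemma:obstacle}, $\Phi_f(B_j)<(b/2)^p$ for some $j\in J$.
Repeating this, we find $f_0=f,f_1,f_2,\ldots\in\F$ such that $\|f_k\|\le2^{-k}b$ and
$f_{k+1}\ge f_k$ on one of the balls $B_j$, $j\in J$. For every $n$,
\[
 f\le\sum_{k<n}(f_k-f_{k+1})_++f_n .
\]
Take $n$ large, and group the terms of the sum according to the ball on which they
vanish. We obtain $h_{J,j},z_J\in\F$ with
\[
 f\le\sum_{j\in J}h_{J,j}+z_J,\qquad h_{J,j}=0\text{ on }B_j,\qquad
 \sum_{j\in J}\|h_{J,j}\|\le3b,\qquad\|z_J\|\le\Delta^{-M^2}\eta .
\]

Let $h_j=\sum_{J\ni j}h_{J,j}$ and $z=\sum_Jz_J$. Then $h_j=0$ on $B_j$, and
$f\le\sum_{j\in J}h_j+z$ for every transversal $J$. Choosing the best transversal at each
point gives
\[
 f\le\sum_{l=1}^M\min_{j\in J_l}h_j+z .
\]
The $l$th minimum vanishes on all of $S_l$. By Lemma~\ref{lemma:cut}, the function
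$v=\sum_{l=1}^M\chi_{U_{l-1}}\min_{j\in J_l}h_j$ belongs to $\F$, and
$\|v\|\le\sum_j\|h_j\|\le3\Delta^{M^2}b$. Since $B_i\subset U_{l-1}$ for every $l$, we have
$f\le v+z$ on $B_i$.
\end{proof}

\begin{proposition}\label{prop:gap}
Assume that $A(M)<8^{-p}M$ for some finite $M$. Then
\[
 \min\{A(\infty),(\log N)^p\}\le C_MA(N),\qquad 2\le N<\infty,
\]
where $C_M$ depends only on $M$, $p$ and the constants in the standing assumptions.
\end{proposition}

\begin{proof}
As $A(N)\ge1$, we may assume that $N$ is large in terms of $M$. For $u\in\F$ put
$\Sigma(u)=\sum_{i\in\I}\Phi_u(B_i)$, which is a finite sum. We claim that
\begin{equation}\label{eq:absorb}
 \Sigma(u)\le C_MA(N)\big(\E(u)+(\log N)^{-p}\Sigma(u)\big).
\end{equation}
This proves the proposition. Indeed, either $(\log N)^p\le2C_MA(N)$, or the last term can be
absorbed, so that $\Sigma(u)\le2C_MA(N)\E(u)$. In the second case $A(\infty)\le2C_MA(N)$, since
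$\cp(E\cap B_i)\le\Phi_u(B_i)$ for each test function $u$ for $E$.

To prove \eqref{eq:absorb}, we begin by splitting $u$, up to a small error, into local
pieces. Label the Whitney balls that meet $\{u>0\}$ as $B_1,\dots,B_n$, and let $\eta>0$.
Applying Lemma~\ref{lemma:one} to almost minimizers for $\Phi_u(B_i)$, we find
$v_i,z_i\in\F$ such that $u\le v_i+z_i$ on $B_i$, $v_i=0$ outside $U_{M-1}(\{i\})$, and
\[
 \E(v_i)\le C_M(\Phi_u(B_i)+\eta/n),\qquad\|z_i\|\le\eta/n .
\]
Let $z=\sum_iz_i$ and $\tilde u=(u-z)_+$. Since $u\le\tilde u+z$,
\begin{equation}\label{eq:error}
 \|\tilde u\|\le\|u\|+\eta,\qquad\Sigma(u)^{1/p}\le\Sigma(\tilde u)^{1/p}+n^{1/p}\eta .
\end{equation}
Put $V_0=0$, $V_i=\max\{v_1,\dots,v_i\}$, and
\[
 \pi_i=\min\{\tilde u,V_i\}-\min\{\tilde u,V_{i-1}\}\in\F,\qquad 1\le i\le n.
\]
We have $\tilde u\le V_n$, so $\sum_i\pi_i=\tilde u$. Also $\pi_i=0$ where $v_i=0$, and hence
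$\pi_i=0$ on $B_j$ unless $\rho(i,j)\le M$. Finally, $g_{\pi_i}\le2G$, where
$G=\max\{g_{\tilde u},g_{v_1},\dots,g_{v_n}\}$ satisfies
\begin{equation}\label{eq:G}
 \int_\Om G^p\,d\nu\le\E(\tilde u)+C_M(\Sigma(u)+\eta).
\end{equation}

Now we reassemble the pieces with slowly varying coefficients. For $\psi$ in the family
$\Psi$ of Lemma~\ref{lemma:slow}, let $f_\psi=\sum_{i=1}^n\psi(i)\pi_i\in\F$. On any Whitney ball
$B_j$,
\begin{equation}\label{eq:leibniz}
 f_\psi=\psi(j)\tilde u+\sum_{i\le n,\ \rho(i,j)\le M}\big(\psi(i)-\psi(j)\big)\pi_i .
\end{equation}
By locality and Lemma~\ref{lemma:slow}, it follows that
$\sum_\psi g_{f_\psi}\le Cg_{\tilde u}+C_MG/\log N$ a.e.\ in $\Om$. Together with \eqref{eq:G} this
gives
\begin{equation}\label{eq:energy}
 \sum_{\psi\in\Psi}\E(f_\psi)\le C_M\big(\E(\tilde u)+(\log N)^{-p}(\Sigma(u)+\eta)\big).
\end{equation}
For each $j$ there is $\psi$ with $\psi(j)=1$. For this $\psi$, \eqref{eq:leibniz} shows that
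$f_\psi\ge(1-CM/\log N)\tilde u\ge\tilde u/2$ on $B_j$. Each $\psi$ equals one at no more than $N$
indices, so Lemma~\ref{lemma:obstacle} yields
\[
 \Sigma(\tilde u)\le2^p\sum_{\psi\in\Psi}\ \sum_{j:\,\psi(j)=1}\Phi_{f_\psi}(B_j)
 \le8^pA(N)\sum_{\psi\in\Psi}\E(f_\psi).
\]
We combine this with \eqref{eq:error} and \eqref{eq:energy}, and let $\eta\to0$ to obtain
\eqref{eq:absorb}.
\end{proof}

The three propositions give the following characterization.

\begin{thm}\label{thm:general}
Let $1\le p<\infty$, and let $X$, $\mu$, $\Om$, $w$ and the Whitney cover be as in
Section~\ref{sect:prelim}. The following conditions are equivalent.
\begin{itemize}
\item[(a)] The capacity is quasiadditive.
\item[(b)] $\liminf_{N\to\infty}A(N)/(\log N)^p=0$.
\item[(c)] $D_2(R)<2$ for some $R$.
\item[(d)] There is $\eps>0$ such that $D(R)\le1+e^{-\eps R}$ for all large $R$.
\end{itemize}
\end{thm}

\begin{proof}
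Clearly (a) implies (b), and (d) implies (c). If (b) holds, then $A(M)<8^{-p}M$ for some
$M$, and then $C_MA(N)<(\log N)^p$ for some $N$. Thus (a) holds by Proposition~\ref{prop:gap}.
Proposition~\ref{prop:almost} shows that (a) implies (d), and Proposition~\ref{prop:two} that
(c) implies (a).
\end{proof}

\section{Quasiadditivity and Hardy's inequality}\label{sect:hardy}

In this section we assume, in addition, that $\mu$ is doubling and that $X$ supports a
$(1,p)$-Poincar\'e inequality. Then $X$ is connected \cite[Proposition~4.2]{BB}, and by
\cite[Theorem~5.1]{HaK} there are $s>p$ and $\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
 \Big(\frac1{\mu(B)}\int_B|u-u_B|^s\,d\mu\Big)^{1/s}
 \le C\rad(B)\Big(\frac1{\mu(\lambda B)}\int_{\lambda B}g_u^p\,d\mu\Big)^{1/p}
\end{equation}
for all balls $B$ and all $u\in N^{1,p}(X)$. Here $u_B$ is the $\mu$-average of $u$ over $B$.

We assume that $c<1/\lambda$. Since $\lambda$ can be taken to be five times the dilation constant
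of the $(1,p)$-Poincar\'e inequality, this includes the covers used in \cite{LS}. In $\R^n$
every $c<1$ is allowed. Put $\sigma=(\lambda c)^{-1/2}>1$ and $B_i^*=\sigma B_i$, so that the balls
$\lambda B_i^*\Subset\Om$ have bounded overlap. Of the weight we assume that $w(x)\le Cw(y)$ for all
$x,y\in\lambda B_i^*$ and all $i$. This holds for $w=\dom^\beta$ with any $\beta\in\R$.

\subsection{Estimates on Whitney balls}

For $u\in\F$ write
\[
 m_i=r_i^{-p}\nu(B_i),\qquad u_i=u_{B_i^*},\qquad e_i(u)=\int_{\lambda B_i^*}g_u^p\,d\nu .
\]
Then $\sum_ie_i(u)\le C\E(u)$, and \eqref{eq:PI} gives
\begin{equation}\label{eq:local}
 r_i^{-p}\int_{B_i^*}|u-u_i|^\alpha\,d\nu\le Cm_i\big(e_i(u)/m_i\big)^{\alpha/p},
 \qquad\alpha\in\{p,s\}.
\end{equation}
If $i$ and $j$ are neighbors, then $B_i^*\cap B_j^*$ contains a ball of radius
$(\sigma-1)\min\{r_i,r_j\}$. Hence, by doubling and \eqref{eq:local},
\begin{equation}\label{eq:neighbors}
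 m_i\approx m_j,\qquad m_i|u_i-u_j|^p\le C\big(e_i(u)+e_j(u)\big).
\end{equation}
Fix $C/r_i$-Lipschitz functions $\varphi_i$ with $\chi_{B_i}\le\varphi_i\le\chi_{B_i^*}$. They show
that $\cp(B_i)\le Cm_i$.

The next lemma is a form of the reduction to unions of balls in \cite{LS,ILV} which keeps
track of the number of balls.

\begin{lemma}\label{lemma:balls}
If $u\in\F$ and $I\subset\I$ is finite with $\#I\le N\le\infty$, then
\begin{equation}\label{eq:means}
 \sum_{i\in I}u_i^p\cp(B_i)\le CA_0(N)\E(u).
\end{equation}
Moreover, $A(N)\le CA_0(N)$.
\end{lemma}

\begin{proof}
The functions $\zeta_i=\varphi_i|u-u_i|\in\F$ satisfy $\E(\zeta_i)\le Ce_i(u)$ by the product rule and
\eqref{eq:local}. Thus $v=u+\max_{i\in I}\zeta_i$ has $\E(v)\le C\E(u)$, and $v\ge u_i$ on $B_i$ for
$i\in I$. With $I_k=\{i\in I:2^k<u_i\le2^{k+1}\}$ we get
\[
 \sum_{i\in I_k}u_i^p\cp(B_i)\le2^{(k+1)p}A_0(N)\cp(\{v>2^k\}),
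\]
and \eqref{eq:means} follows from \eqref{eq:strong}.

Now let $u$ be a test function for $E$. If $u_i<1/2$, then $2\zeta_i\ge1$ on $E\cap B_i$.
Therefore in every case $\cp(E\cap B_i)\le2^pu_i^p\cp(B_i)+Ce_i(u)$. Summing over $i\in I$ proves
the last claim.
\end{proof}

We can now derive the capacity estimate \eqref{eq:ball} instead of assuming it. The reason
is that a ball of very small capacity has a test function which is close to one on many
other balls.

\begin{proposition}\label{prop:ball}
Assume that $\cp(B_i)>0$ for all $i$, and let $\theta=\inf_i\cp(B_i)/m_i$. If $A_0(N)<N$ for
some finite $N$, then $\theta>0$. If $A_0(\infty)<\infty$, then $\theta\ge\exp(-CA_0(\infty))$.
\end{proposition}

\begin{proof}
Every component of the graph $\I$ is infinite. Otherwise, by \eqref{eq:boundary}, the union of
its balls would be a nonempty proper subset of $X$ which is both open and closed.

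Let $N$ be finite and $\theta'>\theta$. Choose $i_0$ with $\cp(B_{i_0})\le\theta'm_{i_0}$, and a
connected set $I\ni i_0$ of $N$ indices. Let $l\in I$ be an index for which $a=\cp(B_l)>0$ is
smallest. By \eqref{eq:neighbors} there is a constant $C_0\ge1$ such that
\[
 a\le\eta\,m_j\quad\text{for all }j\in I,\qquad\text{where }\eta=C_0^N\theta'.
\]
Let $u$ be a test function for $B_l$ with $\E(u)\le2a$. Then $e_j(u)\le2\eta m_j$ for $j\in I$. As
$u=1$ on $B_l$, \eqref{eq:local} gives $1-u_l\le C\eta^{1/p}$. Applying \eqref{eq:neighbors} along
paths in $I$, we get $1-u_j\le C_1N\eta^{1/p}$ for all $j\in I$, with a constant $C_1\ge1$.

Suppose that
\begin{equation}\label{eq:small}
 2C_1N\eta^{1/p}\le t<1 .
\end{equation}
Then $|u-u_j|\ge t/2$ on $\{u<1-t\}$, and \eqref{eq:local} with $\alpha=s$ yields
\[
 r_j^{-p}\,\nu\big(B_j^*\cap\{u<1-t\}\big)\le Ct^{-s}\eta^{s/p-1}e_j(u),\qquad j\in I.
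\]
The function $v=\max\{u/(1-t),\max_{j\in I}\varphi_j\}$ is at least one on $\bigcup_{j\in I}B_j$, and
it equals $u/(1-t)$ on $\{u\ge1-t\}$. Hence
\[
 Na\le\sum_{j\in I}\cp(B_j)\le A_0(N)\E(v)
 \le A_0(N)\big((1-t)^{-p}+Ct^{-s}\eta^{s/p-1}\big)\E(u).
\]
Letting $\E(u)\to a$ and dividing by $a$, we see that \eqref{eq:small} implies
\begin{equation}\label{eq:many}
 N\le A_0(N)\big((1-t)^{-p}+Ct^{-s}\eta^{s/p-1}\big).
\end{equation}

If $\theta=0$, we let $\theta'\to0$ and then $t\to0$, and obtain $A_0(N)=N$. This proves the first
claim. For the second, take $t=1/2$. Then \eqref{eq:small} implies $\eta\le1$, and hence
$N\le C_2A_0(\infty)$ by \eqref{eq:many}. So \eqref{eq:small} fails for
$N=\lfloor C_2A_0(\infty)\rfloor+1$ and every $\theta'>\theta$. Therefore
$\theta\ge C_0^{-N}(4C_1N)^{-p}\ge\exp(-CA_0(\infty))$.
\end{proof}

\subsection{The main theorem}

Let $H\in(0,\infty]$ be the best constant in the Hardy inequality
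\begin{equation}\label{eq:hardy}
 \int_\Om u^p\dom^{-p}\,d\nu\le H\int_\Om g_u^p\,d\nu,\qquad u\in\F .
\end{equation}
Obviously $H=\infty$ if some Whitney ball has zero capacity, so only the opposite case is of
interest.

\begin{thm}\label{thm:main}
Let $1\le p<\infty$, let the assumptions of this section hold, and suppose that no Whitney
ball has zero capacity. The following conditions are equivalent.
\begin{itemize}
\item[(a)] The Hardy inequality \eqref{eq:hardy} holds with $H<\infty$.
\item[(b)] There is $K<\infty$ such that $\int_E\dom^{-p}\,d\nu\le K\cp(E)$ for all measurable
$E\Subset\Om$.
\item[(c)] The capacity is quasiadditive.
\item[(d)] The constants for unions of Whitney balls satisfy
\[
 \liminf_{N\to\infty}\frac{A_0(N)}{(\log N)^p}=0 .
\]
\item[(e)] $D_2(R)<2$ for some $R$.
\item[(f)] There is $\eps>0$ such that $D(R)\le1+e^{-\eps R}$ for all large $R$.
\end{itemize}
Moreover, $A(\infty)/C\le H\le\exp(CA(\infty))$.
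\end{thm}

\begin{proof}
Conditions (c)--(f) are equivalent by Theorem~\ref{thm:general}, since $A(N)\approx A_0(N)$ by
Lemma~\ref{lemma:balls}. Clearly (a) implies (b) with $K=H$. If (b) holds and
$U=\bigcup_{i\in I}B_i$ with $I$ finite, then
\[
 \sum_{i\in I}\cp(B_i)\le C\sum_{i\in I}m_i\le C\int_U\dom^{-p}\,d\nu\le CK\cp(U).
\]
Thus $A(\infty)\le CA_0(\infty)\le CK$. Finally, assume (c). By \eqref{eq:local}, \eqref{eq:means} and
Proposition~\ref{prop:ball}, every $u\in\F$ satisfies
\[
 \int_\Om u^p\dom^{-p}\,d\nu\le C\sum_i\big(m_iu_i^p+e_i(u)\big)
 \le C\Big(\frac{A_0(\infty)}{\theta}+1\Big)\E(u)\le e^{CA(\infty)}\E(u).\qedhere
\]
\end{proof}

\begin{remark}
When Hardy's inequality fails, the lower limit in (d) is positive, but our bound for it
depends on $\Om$ through the number $M$ in Proposition~\ref{prop:gap}. We do not claim a bound
which is uniform over all open sets.
\end{remark}

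\subsection{Consequences}\label{sect:conseq}

The capacity $\cp_p(E,\Om)$ of \cite{LS} is defined for all $E\subset\Om$. It uses $w=1$ and, in
place of $\F$, the class $N_0^{1,p}(\Om)$ of all Newtonian functions vanishing outside $\Om$.
The \emph{$p$-Hardy inequality} is \eqref{eq:hardy} for the nonnegative functions of this
class.

\begin{coro}\label{coro:LS}
Assume in addition that $X$ is complete. Then \eqref{eq:qa} holds for some $A$ and all
$E\subset\Om$ if and only if either $\Om$ admits the $p$-Hardy inequality, or $\cp_p(E,\Om)=0$ for
all $E\Subset\Om$. The second alternative can occur only if $X\setminus\Om$ has zero Sobolev
$p$-capacity.
\end{coro}

\begin{proof}
Lipschitz functions with compact support in $\Om$ are dense in $N_0^{1,p}(\Om)$; see
\cite[Chapter~5]{BB}. By Fatou's lemma, the $p$-Hardy inequality is thus equivalent to
$H<\infty$. Also $\cp_p(E,\Om)=\cp(E)$ for $E\Subset\Om$. Indeed, let $0\le u\le1$ be admissible for
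$\cp_p(E,\Om)$, let $v_k\to u$ be approximations as above, and let $\varphi$ be a Lipschitz test
function for $E$. Then $|\varphi u+(1-\varphi)v_k|\in\F$ equals one on $E$, and its energy tends to
that of $u$.

For finite $I$ and any $E\subset\Om$, we may apply the definition of $A(\infty)$ to
$E\cap\bigcup_{i\in I}B_i$. By monotonicity, \eqref{eq:qa} is therefore equivalent to
$A(\infty)<\infty$. If all Whitney balls have positive capacity, Theorem~\ref{thm:main} finishes
the proof.

Suppose instead that there are test functions $u_k$ for some $B_i$ with $\E(u_k)\to0$. By
\eqref{eq:PI}, $u_k\to1$ in $L^p(B)$ for every ball $B\supset B_i$. Hence $\varphi(1-u_k)\to0$ in
$N^{1,p}(X)$ for every Lipschitz function $\varphi$ with bounded support. If $\varphi$ is a test
function for $E\Subset\Om$, then so is $u_k+\varphi(1-u_k)$. Thus $\cp(E)=0$, and \eqref{eq:qa} is
trivial. Since $\varphi(1-u_k)=\varphi$ outside $\Om$, we also see that every bounded subset of
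$X\setminus\Om$, and hence $X\setminus\Om$ itself, has zero Sobolev capacity.
\end{proof}

For instance, an open set in $\R^n$, $n\ge2$, admits the $n$-Hardy inequality exactly when its
complement is uniformly $n$-fat; this is due to Ancona \cite{An} for $n=2$ and to Lewis
\cite{Lew} in general. So if $\R^n\setminus\Om$ has positive $n$-capacity, then $\cp_n(\cdot,\Om)$ is
quasiadditive if and only if $\R^n\setminus\Om$ is uniformly $n$-fat. In this case the sufficient
condition found in \cite{LS} is also necessary.

The capacity estimate can be removed from the Hardy--Sobolev theorem of \cite{ILV} as well.
We record the Euclidean case.

\begin{coro}
Let $X=\R^n$, $1<p<n$, $p\le q\le np/(n-p)$, $w=\dom^\beta$ with $\beta\in\R$, and $c<1/53$. There
is $K<\infty$ such that
\begin{equation}\label{eq:HS}
 \Big(\int_\Om|u|^q\dom^{\frac qp(n-p+\beta)-n}\,dx\Big)^{p/q}
 \le K\int_\Om|\nabla u|^p\dom^\beta\,dx,\qquad u\in C_0^\infty(\Om),
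\end{equation}
if and only if no Whitney ball has zero capacity and there is $K'<\infty$ such that
\begin{equation}\label{eq:qq}
 \sum_i\cp(E\cap B_i)^{q/p}\le K'\cp(E)^{q/p},\qquad E\Subset\Om .
\end{equation}
\end{coro}

\begin{proof}
By \cite[Theorem~1.1]{ILV}, \eqref{eq:HS} is equivalent to \eqref{eq:qq} together with
$\inf_i\cp(B_i)/m_i>0$. By H\"older's inequality, \eqref{eq:qq} gives $A_0(N)=O(N^{1-p/q})$, so
Proposition~\ref{prop:ball} applies.
\end{proof}

\section{Sharpness of the results}\label{sect:sharp}

We first show that the rate $(\log N)^p$ cannot be improved, even in unweighted Euclidean
spaces. Sets of critical dimension were also used in \cite[Section~6]{DV} to disprove
quasiadditivity of a fractional capacity.

\begin{example}
Let $1\le p<n$, $X=\R^n$ and $w=1$. Let $F\subset\R^{n-1}\times\{0\}$ be a compact Ahlfors
$(n-p)$-regular set, such as a cube if $p=1$ or a self-similar Cantor set if $p>1$. For
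$p=2$ one may take a segment in $\R^3$. We claim that for $\Om=\R^n\setminus F$
\[
 A(N)\approx A_0(N)\approx(\log N)^p,\qquad N\ge2,
\]
where the constants may now depend on $F$.

By regularity, the sets $F_t=\{0<\dom<t\}$ satisfy $|F_t|\approx t^p$ for $t\le2$, and
\begin{equation}\label{eq:regular}
 |F_t\cap B(x,r)|\le Ct^pr^{n-p},\qquad x\in\R^n,\quad 0<t\le r .
\end{equation}
Since $\int_{F_t}\dom^{-p}\,dx$ does not tend to zero with $t$, it is infinite. On the other
hand, the functions $\min\{1,(\dom/t-1)_+,(2-\dom)_+\}$ have bounded energy as $t\to0$. So
$H=\infty$. The Sobolev inequality gives
\begin{equation}\label{eq:sobolev}
 m_lu_l^p\le C\E(u),\qquad u\in\F,\ l\in\I .
\end{equation}
Thus the Whitney balls have positive capacity, and the lower bound follows from
Theorem~\ref{thm:main}.

For the upper bound, let $\xi_i$ be a unit normal of $\R^{n-1}\times\{0\}$ pointing into a closed
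half-space which contains $x_i$. Then $\dom(x_i+t\xi_i)\approx r_i+t$ for $t\ge0$. Let $\gamma_0(i)=i$,
and for $j\ge1$ let $\gamma_j(i)$ be the index of a Whitney ball containing
$x_i+(2^j-1)r_i\xi_i$. We have $r_{\gamma_j(i)}\approx2^jr_i$. By \eqref{eq:count}, the segment between
two consecutive points meets a bounded number of Whitney balls, so
$\rho(\gamma_j(i),\gamma_{j+1}(i))\le L$ for a constant $L$. If $\gamma_j(i)=l$, then
$B_i\subset F_t\cap B(x_l,Cr_l)$ with $t=C2^{-j}r_l\approx r_i$. Hence \eqref{eq:regular} gives
\begin{equation}\label{eq:push}
 \sum_{i:\,\gamma_j(i)=l}m_i\le Cm_l,\qquad j\ge0,\ l\in\I .
\end{equation}

Let $\#I\le N$, and let $u$ be a test function for $\bigcup_{i\in I}B_i$, so that $u_i\ge1/C$ for
$i\in I$. Put $\omega_l=\max\{|u_l-u_{l'}|:\rho(l,l')\le L\}$. Then $\sum_lm_l\omega_l^p\le C\E(u)$ by
\eqref{eq:neighbors}, and $u_i\le\sum_{j<k}\omega_{\gamma_j(i)}+u_{\gamma_k(i)}$ for every $k\ge1$. We use
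Minkowski's inequality, estimating the first $k$ terms by \eqref{eq:push}, and the last one
by \eqref{eq:sobolev} and $m_i\approx2^{-k(n-p)}m_{\gamma_k(i)}$. This gives
\[
 \Big(\sum_{i\in I}\cp(B_i)\Big)^{1/p}\le C\Big(\sum_{i\in I}m_iu_i^p\Big)^{1/p}
 \le C\Big(k+\big(N2^{-k(n-p)}\big)^{1/p}\Big)\|u\| .
\]
The choice $k=\lceil(\log_2N)/(n-p)\rceil$ shows that $A_0(N)\le C(\log N)^p$.
\end{example}

Next we check that the Hardy constant can be exponentially large in terms of the
quasiadditivity constant.

\begin{example}
Let $1<p<n$, let $X$ be the closed unit ball of $\R^n$ with Lebesgue measure, and let $w=1$.
For $0<\eps<1/6$ take $\Om=\{x\in X:|x|>\eps\}$, with a Whitney cover whose constants do not
depend on $\eps$. The function $\min\{1,(|x|/\eps-2)_+\}$ has energy at most $C\eps^{n-p}$, so
$H\ge\eps^{p-n}/C$.

By \eqref{eq:count}, applied on each dyadic scale, at most $C\log(1/\eps)$ Whitney balls satisfy
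$\dom(x_i)\ge\eps$. For these we use $\cp(E\cap B_i)\le\cp(E)$. For all other indices $B_i^*$ lies in
$S=\{\eps<|x|<3\eps\}$. The one-dimensional Hardy inequality along radii gives
$\int_Su^p\dom^{-p}\,dx\le C\E(u)$. Hence $\sum\E(\varphi_iu)\le C\E(u)$, where the sum is over these
indices, and so their total contribution to $\sum_i\cp(E\cap B_i)$ is at most $C\cp(E)$. Thus
$A(\infty)\le C\log(1/\eps)$. The complement of $\Om$ has positive measure, so $H<\infty$ by
Corollary~\ref{coro:LS}. Together with Theorem~\ref{thm:main} we obtain
$\log H\approx A(\infty)\approx\log(1/\eps)$ as $\eps\to0$.
\end{example}

The error in Theorem~\ref{thm:main}(f) never decays faster than exponentially.

\begin{example}
Under the assumptions of Theorem~\ref{thm:main}, fix $i\in\I$. The sets $B_i$ and
$F=S_{R+2}(\{i\})$ are $R$-separated. Let $u$ be a test function for $F$, and $\varphi$ one for
$U=U_{R+1}(\{i\})$. By Lemma~\ref{lemma:cut}, $u+(\varphi-u)_+\chi_U\in\F$. This function equals one on
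$U$ and $u$ elsewhere, so $\cp(B_i\cup F)=\cp(F)$. By \eqref{eq:neighbors} we have
$\cp(F)\le C^Rm_i$. Therefore $D_2(R)\ge1+C^{-R}\cp(B_i)/m_i$.
\end{example}

Finally, the Poincar\'e inequality, which is not needed in Theorem~\ref{thm:general}, cannot
be omitted from Theorem~\ref{thm:main}.

\begin{example}
Let $p>1$, and let $\mu_0$ be a singular doubling measure on $\R$; such measures exist by
\cite{BA}. After a translation, $\mu_0([-r,r])/r\to\infty$ as $r\to0$. Equip $X=\R$ with the doubling
measure $d\mu=dx+d\mu_0$, and let $\Om=\R\setminus\{0\}$ and $w=1$. An upper gradient may be set to zero
on a Lebesgue null set carrying $\mu_0$, so $\E(u)=\int|u'|^p\,dx$. The capacity is thus the usual
one. It is positive on Whitney balls, and it is quasiadditive by the classical Hardy
inequality and Theorem~\ref{thm:main} for Lebesgue measure. However, the functions
$(1-|x-2r|/r)_+$ show that the Hardy constant for $\mu$ satisfies $H\ge\mu_0([-r,r])/(Cr)$ for all
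$r>0$. Hence $H=\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, \emph{Sets and functions of finite $L^p$-capacity},
Indiana Univ. Math. J. 27 (1978), 611--627.

\bibitem{A1} H. Aikawa, \emph{Quasiadditivity of Riesz capacity},
Math. Scand. 69 (1991), 15--30.

\bibitem{A2} H. Aikawa, \emph{Quasiadditivity of capacity and minimal thinness},
Ann. Acad. Sci. Fenn. Ser. A I Math. 18 (1993), 65--75.

\bibitem{An} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in
$\R^n$}, J. London Math. Soc. (2) 34 (1986), 274--290.

\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under
quasiconformal mappings}, Acta Math. 96 (1956), 125--142.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{DV} B. Dyda and A. V. V\"ah\"akangas, \emph{Characterizations for fractional Hardy
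inequality}, Adv. Calc. Var. 8 (2015), 173--182; arXiv:1308.1886.

\bibitem{EM} A. Erschler and I. Mitrofanov, \emph{Finite dimensional amenable groups},
arXiv:2508.20296.

\bibitem{HaK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{ILV} L. Ihnatsyeva, J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{Hardy--Sobolev
inequalities and weighted capacities in metric spaces}, arXiv:2106.05595.

\bibitem{KLV} J. Kinnunen, J. Lehrb\"ack and A. V\"ah\"akangas, \emph{Maximal function methods
for Sobolev spaces}, Mathematical Surveys and Monographs 257, American Mathematical
Society, Providence, 2021.

\bibitem{La} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{Le} J. Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions},
J. Anal. Math. 131 (2017), 367--398; arXiv:1402.6134.

\bibitem{LS} J. Lehrb\"ack and N. Shanmugalingam, \emph{Quasiadditivity of variational
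capacity}, Potential Anal. 40 (2014), 247--265; arXiv:1211.6933.

\bibitem{Lew} J. L. Lewis, \emph{Uniformly fat sets},
Trans. Amer. Math. Soc. 308 (1988), 177--196.

\bibitem{LV} H. Luiro and A. V. V\"ah\"akangas, \emph{Local maximal operators on fractional
Sobolev spaces}, arXiv:1406.1637.

\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev spaces}, Springer, 1985.

\bibitem{No} P. W. Nowak, \emph{On exactness and isoperimetric profiles of discrete groups},
J. Funct. Anal. 243 (2007), 323--344.

\end{thebibliography}

\end{document}
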